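\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Intersecting diametral balls one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirahmad, Polyanskii, and Vasilevskii proved that (\textit{i}) any even set of distinct points in \(\mathbb R^d\) has a perfect matching such that the open balls with its edges as diameters share a point; (\textit{ii}) any \(n\) red and \(n\) blue points in \(\mathbb R^d\) have a perfect red-blue matching such that the corresponding closed balls share a point. We give short self-contained proofs of both theorems. For (\textit{i}), we move a point into the balls one after another, and a single inequality shows that it stays in the balls visited earlier. For (\textit{ii}), we minimize one differentiable function.
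\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem~\cite{Tverberg}, any \((r-1)(d+1)+1\) points in \(\mathbb R^d\) can be split into \(r\) parts whose convex hulls have a common point. This note concerns a relative of that theorem in which the parts are pairs and balls take the place of convex hulls.

Write \(B(ab)\) for the closed Euclidean ball with diameter \(ab\), and \(B^\circ(ab)\) for its interior. A perfect matching \(\mathcal M\) on a finite set of points in \(\mathbb R^d\) is a \textit{Tverberg matching} if the balls \(B(ab)\), \(ab\in\mathcal M\), have a common point. It is an \textit{open Tverberg matching} if the balls \(B^\circ(ab)\) do. Put
\[
    Q(\mathcal M)=\sum_{ab\in\mathcal M}\|a-b\|^2 .
\]

In 2019, Huemer, P\'erez-Lantero, Seara, and Silveira~\cite{Huemer} proved that in the plane a red-blue perfect matching maximizing \(Q\) is a Tverberg matching. For uncolored planar sets, Bereg et al.~\cite{Bereg} proved the same for a matching of maximum total length. Their result was later extended to open disks~\cite{BP} and to normed planes~\cite{CJPP}. Sober\'on and Tang~\cite{ST} considered Hamiltonian cycles and asked what happens in higher dimensions. We refer to~\cite{Survey} for a survey.

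In 2021, Pirahmad, Polyanskii, and Vasilevskii showed that open Tverberg matchings and red-blue Tverberg matchings exist in every dimension. These are the two main results of~\cite{PPV}, namely Theorems~3 and~4 there. We prove them in the following form, which specifies the matching.

\begin{theorem}
\label{theorem:open}
For any even set of distinct points in \(\mathbb R^d\), a perfect matching maximizing \(Q\) is an open Tverberg matching.
\end{theorem}

\begin{theorem}
\label{theorem:red-blue}
For any \(n\) red and \(n\) blue points in \(\mathbb R^d\), not necessarily distinct, a matching maximizing \(Q\) among the red-blue perfect matchings is a Tverberg matching.
\end{theorem}

The choice of the matching comes from~\cite{Huemer, PPV}. For uncolored sets it is implicit in the last remark of~\cite[Section~7]{PPV}. Our contribution is the way the common point is found.

The proof of Theorem~\ref{theorem:open} in~\cite{PPV} minimizes the maximum of the powers of a point with respect to the balls and applies the separation theorem at the minimum. It then studies the components of an auxiliary \textit{obtuse graph} and improves the matching along an alternating cycle, which is supplied by a theorem of Grossman and H\"aggkvist~\cite{GH}. We know of no other earlier proof for general \(d\). Our proof uses none of these steps. It compares two edges at a time and moves a point along a segment.

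The gain for Theorem~\ref{theorem:red-blue} is smaller. The proof in~\cite{PPV}, also presented in~\cite{Survey} and generalized in~\cite{BIP}, starts from the same lemma on the minimum of a non-smooth function. We keep its final summation but do not need this lemma: the required coefficients are given by an explicit formula.

\medskip

Section~\ref{section:preliminaries} records what the maximality of \(Q\) says about two edges. Theorems~\ref{theorem:open} and~\ref{theorem:red-blue} are proved in Sections~\ref{section:open} and~\ref{section:red-blue}, without appeal to any cited result. Section~\ref{section:discussion} compares the arguments with earlier ones, and Section~\ref{section:problems} recalls two questions that they do not answer.

\section{Preliminaries}
\label{section:preliminaries}

We denote the origin by \(o\). Since
\begin{equation}
\label{equation:power}
    \langle a-x,b-x\rangle=\Big\|x-\frac{a+b}{2}\Big\|^2-\Big\|\frac{a-b}{2}\Big\|^2,
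\end{equation}
the dot product \(\langle a-x,b-x\rangle\) is negative for \(x\in B^\circ(ab)\), zero on the boundary of \(B(ab)\), and positive outside \(B(ab)\).

Let \(\mathcal M\) be a matching from either theorem, and let \(ab\) and \(pq\) be two of its edges; in the colored case, let \(a\) and \(p\) be red. Switching these edges to \(aq\) and \(pb\) does not increase \(Q\), so \(\|a-q\|^2+\|p-b\|^2\le\|a-b\|^2+\|p-q\|^2\). Expanding the squares, we get
\begin{equation}
\label{equation:one-switch}
    \langle a,q\rangle+\langle p,b\rangle\ge\langle a,b\rangle+\langle p,q\rangle .
\end{equation}
In the uncolored case, this also holds with \(p\) and \(q\) interchanged. The sum of the two inequalities is
\begin{equation}
\label{equation:two-switches}
    \langle a+b,p+q\rangle\ge 2\langle a,b\rangle+2\langle p,q\rangle .
\end{equation}
As \(Q\) is invariant under translations, \eqref{equation:one-switch} and~\eqref{equation:two-switches} hold wherever we place the origin.

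\section{Proof of Theorem~\ref{theorem:open}}
\label{section:open}

Let \(\mathcal M\) maximize \(Q\), and let \(x\) be a point lying in as many of the open balls induced by \(\mathcal M\) as possible. Suppose that \(x\notin B^\circ(ab)\) for some \(ab\in\mathcal M\). Since \(a\neq b\), the center of \(B(ab)\) lies in \(B^\circ(ab)\), so the segment from \(x\) to this center meets the boundary of \(B(ab)\). Place the origin at the meeting point. Then
\[
    \langle a,b\rangle=0\qquad\text{and}\qquad x=-t(a+b)\ \text{ for some } t\ge 0 .
\]
For every edge \(pq\in\mathcal M\) with \(x\in B^\circ(pq)\), inequality~\eqref{equation:two-switches} gives
\begin{equation}
\label{equation:key}
    0>\langle p-x,q-x\rangle=\langle p,q\rangle+t\langle a+b,p+q\rangle+\|x\|^2\ge(1+2t)\langle p,q\rangle ,
\end{equation}
and hence \(o\in B^\circ(pq)\). Thus \(o\) lies in all the open balls that contain \(x\), and also on the boundary of \(B(ab)\). Moving \(o\) slightly into \(B^\circ(ab)\), we obtain a point that lies in more open balls than \(x\), a contradiction. \hfill\(\square\)

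\begin{remark}
\label{remark:projections}
The proof is constructive. Inequality~\eqref{equation:key}, with \(\ge\) in place of \(>\), shows that the nearest-point projection onto \(B(ab)\) maps \(B(pq)\) into itself. So if we project an arbitrary point onto the closed balls successively, once onto each and in any order, we arrive at a common point of them.
\end{remark}

\section{Proof of Theorem~\ref{theorem:red-blue}}
\label{section:red-blue}

Let \(\{r_1b_1,\dots,r_nb_n\}\) be a red-blue matching maximizing \(Q\), where the points \(r_i\) are red. Consider the function
\[
    F(x)=\sum_{i=1}^n\big(\max\{0,\langle r_i-x,b_i-x\rangle\}\big)^2 .
\]
It is differentiable, because \(s\mapsto(\max\{0,s\})^2\) has derivative \(2\max\{0,s\}\). By~\eqref{equation:power}, it tends to infinity with \(\|x\|\), and so it attains its minimum. Place the origin at a minimum point and put \(\lambda_i=\max\{0,\langle r_i,b_i\rangle\}\). The equation \(\nabla F(o)=0\) reads
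\[
    \sum_i\lambda_ir_i=-\sum_i\lambda_ib_i .
\]
By~\eqref{equation:one-switch}, we have \(\langle r_i,b_j\rangle+\langle r_j,b_i\rangle\ge\langle r_i,b_i\rangle+\langle r_j,b_j\rangle\) for \(i\ne j\), and for \(i=j\) this is trivial. Multiply by \(\lambda_i\lambda_j/2\) and sum over all \(i\) and \(j\). Since \(\lambda_i\langle r_i,b_i\rangle=\lambda_i^2\), we obtain
\[
    0\ge\Big\langle\sum_i\lambda_ir_i,\sum_j\lambda_jb_j\Big\rangle\ge\Big(\sum_i\lambda_i^2\Big)\Big(\sum_j\lambda_j\Big).
\]
Hence all \(\lambda_i\) vanish, that is, \(o\in B(r_ib_i)\) for every \(i\). \hfill\(\square\)

\section{Discussion: Switching two edges is enough}
\label{section:discussion}

The alternating cycle used in~\cite{PPV} may change many edges of the matching at once; see Section~8 there. Our proof of Theorem~\ref{theorem:open} uses the maximality of \(Q\) only through~\eqref{equation:two-switches}. Therefore, on distinct points, every perfect matching that cannot be improved by switching two edges is an open Tverberg matching. In the colored setting, the sufficiency of such local optimality was already known~\cite{PPV, BIP}.

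If \(B(ab)\) and \(B(pq)\) have centers \(c,c'\) and radii \(\rho,\rho'\), then~\eqref{equation:two-switches} is equivalent to
\[
    \|c-c'\|^2\le\rho^2+\rho'^2 .
\]
So any two of the balls overlap at least as deeply as two balls with orthogonal boundaries, and this is the geometric reason for~\eqref{equation:key}. Adding the two switching inequalities is not a new idea. Gordeev~\cite[Lemma~3.2]{Gordeev} obtains in this way the reverse inequality for a matching \textit{minimizing} \(Q\), and uses it in a packing argument. To our knowledge, the step~\eqref{equation:key} has not been applied to Tverberg matchings before.

In Section~\ref{section:red-blue}, we replace the maximum used in~\cite{PPV} by a sum of squares. This is the usual quadratic penalty of optimization, and it is also how Roudneff's proof~\cite{Roudneff} of Tverberg's theorem differs from that of Tverberg and Vre\'cica~\cite{TV}. The summation with weights \(\lambda_i\lambda_j\) is the one from~\cite[Section~7]{PPV}. It is also familiar from proofs of Kirszbraun's extension theorem~\cite{Kirszbraun}, and for a good reason. By~\eqref{equation:one-switch}, the map \((r_i-b_i)/2\mapsto(r_i+b_i)/2\) is \(1\)-Lipschitz, and any \(1\)-Lipschitz extension of it sends \(o\) to a common point of the balls. A similar use of Kirszbraun's theorem, due to Karasev, is recorded in~\cite[Section~3]{BIP}.

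\section{Open problems}
\label{section:problems}

The following questions appear in~\cite{ST} and~\cite{PPV}, respectively. Both have affirmative answers in the plane~\cite{PPV, Bereg}.

\begin{problem}
Does every finite set of at least three points in \(\mathbb R^d\) have a Hamiltonian cycle whose closed diametral balls share a point?
\end{problem}

Of the two ways to switch a pair of disjoint edges in a Hamiltonian cycle, only one produces a Hamiltonian cycle. Thus our derivation of~\eqref{equation:two-switches} does not apply.

\begin{problem}
Is every perfect matching of maximum total length in \(\mathbb R^d\) a Tverberg matching?
\end{problem}

Here~\eqref{equation:two-switches} can fail even on the line. The pairs \(\{-7,1\}\) and \(\{-1,7\}\) form a matching of maximum total length, yet the two sides of~\eqref{equation:two-switches} equal \(-36\) and \(-28\).

\end{document}
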